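\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Resonant Rossby Wave Triads]{Resonant Rossby Wave Triads: Integral Parametrization and Optimal Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kopp parametrized the resonant triads of the Charney--Hasegawa--Mima equation up to scale, for the square torus and infinite deformation radius. We give a bijective parametrization that also fixes the scale. Using it, we list all primitive nontrivial triads with wavenumbers at most $N$ in expected time $O(N^{6/7+\eps})$, and all nontrivial triads in the optimal $O(N)$ operations. Earlier complete searches take $O(N^3)$. We prove Kopp's conjecture that every nonzero zonal wavenumber occurs in infinitely many primitive resonant wavevectors, and show that the corresponding triads are Zariski dense. Finally, we show that no rational parametrization exists for finite deformation radius, and that for infinite radius a torus with irrational squared aspect ratio has only finitely many primitive nontrivial triads.
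\end{abstract}

\maketitle

\section{Introduction}

A rational parametrization produces every resonant triad, but it does not say how large the wavenumbers become once denominators are cleared. This paper supplies that information and uses it to find all triads in a box. The tools are Gaussian integers, lattices, and the geometry of diagonal cubic surfaces.

\subsection{Resonant Triads on a Torus}

Rossby waves and plasma drift waves are modelled by the Charney--Hasegawa--Mima equation
\[
\partial_t(\Delta\psi-F\psi)+\beta\,\partial_x\psi+[\psi,\Delta\psi]=0 .
\]
On the torus with periods $2\pi$ and $2\pi/f$, the wave with zonal wavenumber $k\in\Z$ and meridional wavenumber $l\in\Z$ has frequency $-\beta k/(k^2+f^2l^2+F)$. Three nonzero wavevectors form a \emph{resonant triad} if
\begin{equation}\label{res}
\sum_{j=1}^3k_j=\sum_{j=1}^3l_j=\sum_{j=1}^3\frac{k_j}{k_j^2+f^2l_j^2+F}=0 .
\end{equation}
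The triad is \emph{nontrivial} if $k_1k_2k_3\ne0$, and \emph{primitive} if its six wavenumbers have no common factor. Its \emph{height} $H$ is the largest of their absolute values. Indices are read modulo $3$.

Except in Theorem \ref{range} and Section \ref{secrange}, we take $f=1$ and $F=0$. With $z_j=k_j+il_j$, the conditions become
\begin{equation}\label{resz}
z_1+z_2+z_3=0,\qquad \Re\left(z_1^{-1}+z_2^{-1}+z_3^{-1}\right)=0 .
\end{equation}
They define a quintic surface $X\subset\Pj^3$. The coordinates of \cite{K} are $z_1=a+bi$ and $z_3=-(x+yi)$.

Bustamante and Hayat \cite{BH} classified the solutions through quadratic forms, and Kishimoto and Yoneda \cite{KY} showed that no nontrivial triad has $l_1=0$. Kopp \cite{K} gave an explicit birational map $\Pj^2\dashrightarrow X$ over $\Q$. Hayat et al.\ \cite{HA} gave another parametrization.

\subsection{Results}

A \emph{shape} is a triple $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of coprime Gaussian integers with sum zero, forming the sides of a nondegenerate scalene triangle. Write
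\[
P=\alpha_1\alpha_2\alpha_3=pP_0,\qquad Q=\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2=qQ_0,
\]
where $p$ and $q$ are the largest positive integers dividing $P$ and $Q$.

\begin{thm}\label{param}
The formula
\[
(z_1,z_2,z_3)=\pm\, i\,Q_0\overline{P}_0\,(\alpha_1,\alpha_2,\alpha_3)
\]
is a bijection from pairs consisting of a sign and a shape modulo units onto the primitive nontrivial triads.
\end{thm}

Let $T_{\rm prim}(N)$ count the primitive nontrivial triads of height at most $N$, and let $T(N)$ count all nontrivial ones. Our main result makes the parametrization effective.

\begin{thm}\label{main}
For every $\eps>0$, the primitive nontrivial triads of height at most $N$ can be listed in expected time $O_\eps(N^{6/7+\eps})$, and
\[
N^{2/3}\ll T_{\rm prim}(N)\ll_\eps N^{6/7+\eps}\qquad(N\to\infty).
\]
\end{thm}

\begin{cor}\label{all}
We have $T(N)=cN+O_\eps(N^{6/7+\eps})$, where $c=\sum 1/H$ is a convergent sum over the primitive nontrivial triads. All $T(N)$ triads can be listed in an expected $O(N)$ arithmetic operations, which is optimal.
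\end{cor}

The rationality of $X$ shows that triads are Zariski dense. This remains true when one wavenumber is prescribed.

\begin{thm}\label{vertical}
Let $a$ be a nonzero integer. The primitive nontrivial triads with $k_1=a$ are Zariski dense in $X$, and $l_1$ takes infinitely many values on them.
\end{thm}

The last assertion is Conjecture 1.6 of \cite{K}. Our final result shows how far Kopp's theorem extends to other physical parameters.

\begin{thm}\label{range}
Let $f>0$.
\begin{enumerate}
\item If $F=0$ and $f^2\notin\Q$, there are only finitely many primitive nontrivial triads. There are none unless $f^2$ is a quadratic irrational.
\item If $F\neq0$, the complex threefold defined by \eqref{res} is irreducible, and its smooth projective models carry a nonzero holomorphic $3$-form. In particular, it cannot be parametrized by rational functions, even over $\C$.
\end{enumerate}
\end{thm}

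\subsection{Discussion}

Kopp's parameters satisfy $(u-it)/s=-z_3/z_1$, so they already record the similarity class of the triangle. Theorem \ref{param} adds the exact scale factor. His parametrization carries over to $F=0$ and $f^2\in\Q$ on replacing $\Q(i)$ by $\Q(if)$, and we claim nothing new there (other aspect ratios are also considered in the journal version of \cite{HA}). Theorem \ref{range} covers all remaining pairs $(f,F)$.

The difficulty in Theorem \ref{main} is that a large shape can give a small triad, when $p$ and $q$ are large. We use four searches, each efficient in a different range. Our use of auxiliary primes comes from Heath-Brown's determinant method \cite{HB}. Searching for rational points by lattice reduction goes back to Elkies \cite{El}.

\subsection{Conjectures and Further Work}

Kopp's data suggested that $T_{\rm prim}(N)$ has order $N$ and that $T(N)$ has order $N\log N$. Neither holds. We expect that $T_{\rm prim}(N)\sim c'N^{2/3}$, but we have not proved this. Conjecture 1.5 of \cite{K}, on fixed meridional wavenumber, is also not settled here.

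\subsection{Computational Issues}

Bustamante and Hayat \cite{BH} raised the problem of generating the triads in a box, and Kopp \cite{K} left open how far one must search to be sure of finding them all. The complete searches of \cite{KK,HA} take $O(N^3)$ steps. For $N=5000$, the search in \cite{HA} found $472$ classes under symmetry, of which Kopp's parameter scan had found $463$. Our algorithm always returns the complete list. It uses randomness only to factor integers and polynomials. We have not implemented it.

\section{Integer Points on the Surface of Triads}

\subsection{Integral Parametrization}

Let $\alpha_1,\alpha_2,\alpha_3$ be any nonzero Gaussian integers with sum zero. Then $Q$ is symmetric in the $\alpha_j$, and $Q\neq0$ because $\sqrt{-3}\notin\Q(i)$. Since $\sum1/\alpha_j=-Q/P$,
\begin{equation}\label{crit}
\lambda\alpha\text{ satisfies \eqref{resz}}\iff \lambda=itQ\overline P\text{ for some }t\in\R^\times.
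\end{equation}
Expanding $Q\bar\alpha_{j+1}\bar\alpha_{j+2}$ gives, for such $\lambda$,
\begin{equation}\label{zonal}
\Re(\lambda\alpha_j)=-t\,|\alpha_j|^2\left(|\alpha_{j+1}|^2-|\alpha_{j+2}|^2\right)\Im(\alpha_2\bar\alpha_3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{param}]
Write a triad as $z=\lambda\alpha$, with $\lambda=\gcd(z_1,z_2,z_3)$. By \eqref{zonal}, it is nontrivial exactly when $\alpha$ is a shape. It is primitive exactly when no rational prime divides $\lambda$.

The $\alpha_j$ are pairwise coprime and $Q\equiv\alpha_{j+1}^2\pmod{\alpha_j}$, so $P$ and $Q$ are coprime. A rational prime dividing $Q_0\overline P_0$ divides neither factor. It would therefore equal $\pi\bar\pi$ with $\pi\mid Q_0$ and $\bar\pi\mid\overline P_0$, contradicting coprimality. Hence \eqref{crit} leaves exactly the two values $\lambda=\pm iQ_0\overline P_0$. Finally, $Q_0\overline P_0\alpha$ is unchanged when $\alpha$ is multiplied by $i$.
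\end{proof}

For example, the shape $(1,1+i,-2-i)$ gives $\pm(3+11i,\,-8+14i,\,5-25i)$.

\subsection{Prescribed Zonal Wavenumber}

\begin{proof}[Proof of Theorem \ref{vertical}]
Choose $b>a^2$ coprime to $a$, so that $a^2+b^2$ is not a square. Put $w=a+bi$, $s=a^2-3b^2$, and $\xi_0=a-3bi$. Then
\[
\Re(w\xi_0^2)=\Re(w^3)=as\neq0 .
\]
The binary quadratic form $\xi\mapsto\Re(w\xi^2)$ has positive nonsquare discriminant $4(a^2+b^2)$. By Pell's equation it has a hyperbolic automorphism, and some power of this is the identity modulo $4as$. So infinitely many $\xi\in\Z[i]$ satisfy
\[
\Re(w\xi^2)=as,\qquad \xi\equiv\xi_0\pmod{4as}.
\]

For large such $\xi$, let $\alpha=\left(w,\frac12(\xi-w),-\frac12(\xi+w)\right)\in\Z[i]^3$. Then $P=\frac14w(w^2-\xi^2)$ is purely imaginary, and
\[
Q=\tfrac14(\xi^2+3w^2)\equiv\tfrac14(\xi_0^2+3w^2)=s\pmod{as}.
\]
Thus $\lambda=Q/s$ is a Gaussian integer congruent to $1$ modulo $a$, and $z=\lambda\alpha$ is a triad by \eqref{crit}. We have
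\[
k_1=\frac{\Re(w\xi^2+3w^3)}{4s}=a,\qquad l_1\equiv b\pmod a,
\]
so $z$ is primitive. Since $k_1\ne0$ and $|\alpha_2|,|\alpha_3|>|\alpha_1|$, it is nontrivial by \eqref{zonal}. Also $|l_1|\to\infty$ with $|\xi|$.

The ratios $\zeta=(z_2-z_3)/z_1=\xi/w$ are infinitely many points on the smooth conic $\Re(w^3(\zeta^2-1))=0$. Varying $b$ gives infinitely many such conics. So our triads have Zariski dense image under the rational map $(\Re\zeta,\Im\zeta)$ to the plane, and they are dense in the irreducible surface $X$.
\end{proof}

\section{Lattices and Cubic Surfaces}

This section prepares the proof of Theorem \ref{main}.

\subsection{Conventions}

We write $\lesssim$ for $\ll_\eps N^\eps$. An algebraic number is \emph{moderate} if its height is $N^{O(1)}$. The same word applies to objects defined by such numbers, and all lattices, ellipsoids and varieties below are moderate. A set has \emph{cost} $C$ if we can compute, in expected time $\lesssim C$, a list of $\lesssim C$ candidates containing it. A quantity is \emph{determined} if its set of possible values has cost $1$. False candidates are discarded by direct testing.

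Let $\omega=e^{2\pi i/3}$ and $K=\Q(i,\omega)$. We use two standard facts.

\smallskip
\textbf{(D)} A moderate element of $K^\times$ is determined if it is a unit at all primes not dividing a given nonzero moderate integer. Indeed, that integer can be factored in expected time $\lesssim1$ \cite{Di}. There are $\lesssim1$ possible ideals by Rankin's trick, and each has $O(\log N)$ moderate generators.

\smallskip
\textbf{(L)} Let $\Lambda$ be a lattice of rank at most $4$, and let $\E$ be an ellipsoid centered at $0$ in its span. Call $V=\operatorname{vol}\E/\det\Lambda$ the \emph{relative volume}. By Minkowski's second theorem, either $\Lambda\cap\E$ lies in a hyperplane, or $V\gg1$ and $|\Lambda\cap\E|\asymp V$. Basis reduction produces such a hyperplane or, if $V\gg1$, a list of $O(V)$ candidates. In rank $2$, the directions of vectors in $\Lambda\cap\E$ therefore have cost $1+V$.

\subsection{Dividing the Shapes into Boxes}

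We regard a shape as a vector $(\alpha_1,\alpha_2)\in\Z[i]^2=\Z^4$. It is fixed up to sign by its image in $\Pj^3(\Q)$. Let $*$ denote either of the two involutions
\[
\alpha^*=(\bar\alpha_1,\bar\alpha_2,\bar\alpha_3),\qquad \alpha^*=(\bar\alpha_1,\bar\alpha_3,\bar\alpha_2),
\]
and let $\circ$ denote the other one. Put
\[
x_\pm=\alpha_1+\omega^{\pm1}\alpha_2+\omega^{\mp1}\alpha_3,\qquad
y_\pm=\alpha_1^*+\omega^{\pm1}\alpha_2^*+\omega^{\mp1}\alpha_3^* .
\]
These are linear coordinates on $\Z^4\otimes K$, with determinant a unit away from $6$. Changing the involution swaps $y_+$ and $y_-$. We have
\begin{equation}\label{xy}
x_+x_-=3Q,\quad y_+y_-=3\overline Q,\quad x_+^3+x_-^3=27P,\quad y_+^3+y_-^3=27\overline P .
\end{equation}
Away from $3$, the numbers $x_+,x_-$ are coprime, and so are $y_+,y_-$. Every shape satisfies
\begin{equation}\label{scalene}
(x_+y_-)^3\ne(x_-y_+)^3,\qquad (x_+y_+)^3\neq(x_-y_-)^3 .
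\end{equation}
Indeed, either equality would make $\bar\alpha$ proportional to a permutation of $\alpha$, and the triangle would be degenerate or isosceles.

The number $Q$ is prime to $1+i$, and $4Q=(2\alpha_1+\alpha_2)^2+3\alpha_2^2$ shows that $9\nmid Q$. So one of $q$ and $q/3$ is an integer $\tilde q$ prime to $6$. Suppose $\fp^e\,\|\,\tilde q$, where $\fp$ is a prime of $K$ and $e\ge1$. Then $\fp^e$ divides one of $x_\pm$ and one of $y_\pm$, and the other two are units at $\fp$. The two signs agree exactly when $\fp$ divides
\[
x_+y_--x_-y_+=\pm3\sqrt{-3}\,\Delta_*,\qquad \Delta_*=\alpha_j\alpha^*_{j+1}-\alpha_{j+1}\alpha_j^* .
\]
Here $\Delta_*$ is independent of $j$, and it equals $2i\,\Im(\alpha_2\bar\alpha_3)$ or $|\alpha_2|^2-|\alpha_3|^2$. Put $q_*=\gcd(\tilde q,|\Delta_*|)$. The signs agree for exactly one involution, so $\tilde q=q_*q_\circ$ with coprime factors.

By Theorem \ref{param}, the shapes we seek fall into $\lesssim1$ dyadic \emph{boxes}
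\[
\max|\alpha_j|\asymp B,\quad |P_0|\asymp M,\quad |Q_0|\asymp R,\quad |P|\asymp\eta B^3,\quad |Q|\asymp\theta B^2,
\]
with $BMR\ll N$, in which the sizes of $q_*$ and $q_\circ$ are also fixed. From now on we work in one box. Note that $p\asymp\eta B^3/M$ and $q\asymp\theta B^2/R$. Also $\max(\eta,\theta)\asymp1$, because the binary forms $P$ and $Q$ have no common root.

One of $x_\pm$ is $O(\theta B)$. For the first involution $y_\pm=\bar x_\mp$, and we set $\theta_*=1$. For the second $y_\pm=\bar x_\pm$, and we set $\theta_*=\theta$. Choose $U_*\asymp q_*/\theta_*$. In both cases,
\begin{equation}\label{sizes}
U_*\gg1,\qquad U_*U_\circ\asymp B^2/R,\qquad \Delta_*\ll\theta_*B^2,\qquad x_\pm y_\pm\ll\theta_\circ B^2 .
\end{equation}

\subsection{Points on Lines and Plane Curves}

Let $G$ be an integral form on a lattice of rank $n$, and fix a smooth point of $G=0$ over $\F_\ell$. Lift it to a vector $v$ with $G(v)\equiv0\pmod{\ell^2}$. By Taylor's formula, every primitive zero $w$ reducing to this point satisfies
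\begin{equation}\label{tangent}
w\in\Z v\pmod\ell,\qquad \nabla G(v)\cdot w\equiv0\pmod{\ell^2}.
\end{equation}
These conditions define a sublattice of index $\ell^n$.

\begin{lem}\label{curve}
Let $G$ be an absolutely irreducible integral form of degree $2$ or $3$ on a lattice of rank $3$. Its primitive zeros in an ellipsoid of relative volume $V$ have cost $1+V^{1/3}$.
\end{lem}

\begin{proof}
The form stays absolutely irreducible modulo all primes not dividing some nonzero moderate integer. Choose such a prime with $C(1+V^{1/3})\le\ell\lesssim1+V^{1/3}$, where $C$ is a large constant. There are $O(\ell)$ smooth points modulo $\ell$. By \eqref{tangent} and (L), the zeros above each lie on a line, which meets the curve in at most three points.

There is at most one singular point. The zeros above it lie in a sublattice of index $\ell^2$, so they are collinear or are found among $O(V/\ell^2)=O(\ell)$ vectors.
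\end{proof}

\begin{lem}\label{cong}
Let $\delta\in\Z[i]$ be nonzero and moderate, and put $S=\eta\theta B^2/|\delta|$.
\begin{enumerate}
\item If $\delta\mid PQ$, then $[\alpha_1:\alpha_2]\in\Pj^1(\Z[i]/\delta)$ is determined.
\item The shapes in the box with a given image in $\Pj^1(\Z[i]/\delta)$ have cost $1+S$ on a given rational line of $\Pj^3$. They have cost $1+S^{2/3}$ on a given absolutely irreducible plane conic or cubic over $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The binary quintic $PQ$ has distinct roots, so by Hensel's lemma it has $O(1)$ projective roots modulo each prime power. This proves (1).

Since $PQ\ll\eta\theta B^5$, one of its five linear factors is $O(\eta\theta B)$. So $\alpha$ lies in one of five Hermitian ellipsoids $\E\subset\C^2$ with semiaxes of orders $B$ and $\eta\theta B$. The congruence puts $\alpha$ in a $\Z[i]$-module $\Lambda$ of index $|\delta|^2$, and the relative volume is $\asymp S^2$.

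The alternating form $\alpha_1\alpha_2'-\alpha_2\alpha_1'$ is divisible by $\delta$ on $\Lambda$ and is $O(\eta\theta B^2)$ on $\E$. On a sublattice of rank $2$, it is a constant multiple of the determinant. If the constant is zero, the sublattice contains at most one shape up to units. Otherwise its relative area is $O(S)$, and (L) applies.

Now intersect $\Lambda\cap\E$ with the plane of a conic or cubic. If the resulting vectors do not span that plane, they give at most three points on the curve. If they do, then $\Lambda\cap\E$ has rank $4$, since it is stable under $i$. It then has $O(S^2)$ elements, so the relative volume within the plane is $O(S^2)$. Apply Lemma \ref{curve}.
\end{proof}

\subsection{A Diagonal Cubic Surface}

The shapes with a given $P_0$ lie on the surface $\Im(\overline P_0P)=0$, that is,
\[
Y:\quad \overline P_0(x_+^3+x_-^3)=P_0(y_+^3+y_-^3).
\]
It is smooth modulo every prime not dividing $6|P_0|^2$. Let $Z$ be the union of four lines given by $x_+x_-=y_+y_-=0$.

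\begin{lem}\label{section}
No shape lies on a line of $Y$. Consequently, the shapes in a rational plane section of $Y$ lie on a single absolutely irreducible conic or cubic $\Gamma$ over $\Q$. This curve is disjoint from $Z$.
\end{lem}

\begin{proof}
On each of the $27$ lines, the four terms in the equation of $Y$ cancel in pairs. This contradicts $P\ne0$ or \eqref{scalene}.

Suppose $A\in\Gamma\cap Z$. After relabelling, $x_+=y_+=0$ at $A$. A Galois automorphism fixing $i$ and moving $\omega$ takes $A$ to a point $A'$ of the same plane section with $x_-=y_-=0$. The line $AA'$ lies on $Y$. So the section is singular at $A$, and the plane is tangent there. But the tangent plane at $A$ cuts $Y$ in the three lines $\overline P_0x_+^3=P_0y_+^3$, so it cannot contain $\Gamma$.
\end{proof}

The next lemma exploits this third-order contact with the tangent plane. Fixing $q_*$ confines $\alpha$ to a few lattices of index at least $q_*^5$.

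\begin{lem}\label{planes}
Fix $P_0$, $q_*$ and a positive integer $D$. Consider the shapes in the box with these values of $P_0$ and $q_*$, and with $D\mid p$. Put
\[
L_D=1+B\,(DM)^{-1/2}U_*^{-5/4}.
\]
Let $\ell\ge CL_D$ be a moderate prime not dividing $6Dq_*|P_0|^2$, where $C$ is a large constant. Then the shapes above a given point of $Y(\F_\ell)$ lie in $\lesssim1$ rational planes, which can be found at cost $1$.
\end{lem}

\begin{proof}
Since $P$ and $Q$ are coprime, we may assume that $q_*$ is prime to $D|P_0|^2$. Lemma \ref{cong}(1) with $\delta=DP_0$ puts $\alpha$ in one of $\lesssim1$ lattices of index $D^2|P_0|^2$. Condition \eqref{tangent} gives a lattice of index $\ell^4$.

Above each prime factor of $q_*$, choose a prime $\fp$ of $K$, and let $\fp^e\,\|\,q_*$. For one of the two signs, say $+$, we have $x_+\equiv y_+\equiv0\pmod{\fp^e}$. The equation of $Y$ then gives
\[
x_-\equiv\vartheta y_-\pmod{\fp^{3e}},
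\]
where $\vartheta$ is one of at most three cube roots of $P_0/\overline P_0$. Any four vectors satisfying these three congruences have determinant divisible by $\fp^{5e}$. As $\fp$ is unramified, we obtain $\lesssim1$ lattices of index divisible by $q_*^5$.

The same argument works at the real place. For the second involution, suppose $x_+\ll\theta B$ and $|x_-|\asymp B$. Then $\Im(\overline P_0x_-^3)\ll M\theta^3B^3$, so $x_-$ is within $O(\theta^3B)$ of one of three lines through $0$ in $\C$. For either involution, then, $\alpha$ lies in one of $O(1)$ ellipsoids of volume $O(\theta_*^5B^4)$.

The three kinds of lattice have coprime indices. For their intersection, the relative volume is $O(B^4D^{-2}M^{-2}U_*^{-5}\ell^{-4})=O(C^{-4})$. Now apply (L).
\end{proof}

\section{The Enumeration}

We give four ways to search a box, and then show that one of them is always fast enough. Each is valid for either involution.

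\subsection{Fixing One Side}

\begin{prop}\label{s1}
The box has cost $M^2B^2$.
\end{prop}

\begin{proof}
Fix $P_0$ and $\alpha_1$, and put $\gamma=\overline P_0\alpha_1$ and $\xi=\alpha_2-\alpha_3$. Since $4P=\alpha_1(\alpha_1^2-\xi^2)$, we have
\[
\Im(\gamma\xi^2)=\Im(\gamma\alpha_1^2).
\]
The right side is nonzero, since otherwise $\xi^2/\alpha_1^2$ would be real and $\alpha$ would not be a shape. The left side is a binary form in $\xi$ of discriminant $4|\gamma|^2$.

If this discriminant is a square, then $\xi$ is determined by factoring. Otherwise we must solve a norm equation in a real quadratic field. There are $\lesssim1$ ideals of the given norm. The moderate generators of each lie in $O(\log N)$ rectangles of relative area $O(1)$, so $\xi$ is determined by (L).
\end{proof}

\subsection{Covering by Lines}

\begin{prop}\label{s2}
The box has cost $R^2U_*+MR/B$.
\end{prop}

\begin{proof}
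Fix $Q_0$ and $q_*$. The ratio $t=x_+/y_-$ is a unit at every prime not dividing $6q_*|Q_0|^2$. This follows from \eqref{xy}, because the signs disagree at the primes dividing $q_\circ$. So $t$ is determined by (D), and so is its conjugate $t'=x_-/y_+$ over $\Q(i)$. These two ratios confine $\alpha$ to a line.

By \eqref{scalene}, $(tt')^3\ne1$. By \eqref{xy}, $(tt')^3\equiv1$ modulo every prime of $K$ dividing $p$ but not $3$. Hence $p$ is determined by (D). Apply Lemma \ref{cong} with $\delta=pq_*Q_0$, for which $S\ll M/(BRq_*)$, and sum over $Q_0$ and $q_*$.
\end{proof}

\subsection{Covering by Plane Sections}

\begin{prop}\label{s3}
The box has cost
\[
M^2U_*+MB^2U_*^{-3/2}+M^{4/3}R^{2/3}U_*+(MRB^2/U_*)^{2/3}.
\]
\end{prop}

\begin{proof}
Fix $P_0$ and $q_*$, in $O(M^2U_*)$ ways. Apply Lemma \ref{planes} with $D=1$ and $\ell\lesssim L_1$. By running through $O(\log N)$ such primes, we may restrict to shapes with $\ell\nmid q$. Fix one of the $O(\ell^2)$ points of $Y(\F_\ell)$ and one of its planes, and let $\Gamma$ be the curve of Lemma \ref{section}.

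On each of the four lines of $Z$, the two equations of $\Gamma$ restrict to binary forms with no common zero. Their resultants are nonzero and moderate. Modulo any prime of $K$ dividing $\tilde q$, the shape is a common zero on one of these lines, so that prime divides a resultant. Thus $q$ is determined by (D).

The image of $\alpha$ in $\Pj^1(\Z[i]/\delta)$ is now determined for $\delta=\ell qP_0$. Lemma \ref{cong}(2) applies with $S\ll R/(M\ell)$. The total cost is
\[
M^2U_*L_1^2\left(1+\left(\frac{R}{ML_1}\right)^{2/3}\right),
\]
which expands to the stated bound.
\end{proof}

\subsection{Covering by an Elliptic Pencil}

For the first involution, the pencil in the next proof is $[k_1:k_2:k_3]$, by \eqref{zonal}. It differs from the fibration $[k_1:l_1]$ studied in \cite{K}.

\begin{prop}\label{s4}
With $A=MRU_*/B$, the box has cost $A^2L_1+N^{6/7}$.
\end{prop}

\begin{proof}
Put $n_j=\alpha_j\alpha_j^*$ and $h_j=n_j(n_{j+1}-n_{j+2})$, so that $\sum h_j=0$. We have
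\begin{equation}\label{nj}
9n_j=\omega^{j-1}x_+y_++\omega^{1-j}x_-y_-+x_+y_-+x_-y_+ .
\end{equation}
By \eqref{scalene}, no $h_j$ vanishes. The ring $\cO=\{v\in\Z[i]^3:v^*=v\}$ is a lattice of rank $3$ containing $h$ or $ih$. Write $h=g\kappa$ with $\kappa$ primitive in $\cO$. The Gaussian gcd of the $\kappa_j$ divides $1+i$.

\textbf{A ternary equation.}
If $\alpha_j^*=\bar\alpha_j$, let $d_j$ be the largest integer dividing $\alpha_j$. For the second involution, let $d_2=\gcd(\alpha_2,\bar\alpha_3)$ and $d_3=\bar d_2$. Then $d\in\cO$, and $d_j$ equals $\gcd(\alpha_j,\alpha_j^*)$ up to a divisor of $1+i$. The integer $D=|d_1d_2d_3|$ divides $p$. Also $Dq_*\mid\Delta_*\neq0$, so \eqref{sizes} gives
\[
D\ll W:=B^2/U_*,\qquad AW=BMR\ll N .
\]
We have $d_j^2\mid n_j$ and $d_j\mid n_{j+1}-n_{j+2}$, while $d_j$ is prime to $h_{j+1}$ and hence to $g$. Therefore $\kappa_j=a_jd_j^3$ with $a\in\cO$, and
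\begin{equation}\label{ternary}
a_1d_1^3+a_2d_2^3+a_3d_3^3=0 .
\end{equation}

\textbf{The size of $a$.}
The product $p_1=\prod_{i\ne j}\gcd(\alpha_i,\alpha_j^*)$ has $|p_1|\asymp p/D$. Its factors are pairwise coprime, and each divides two of the $n_j$. So $p_1$ divides every $h_j$. By \eqref{nj}, so does $q_\circ$. Hence $|g|\gg pq_\circ/D$.

By \eqref{sizes} and \eqref{nj}, all differences $n_i-n_j$ are $O(\theta_\circ B^2)$. Some $\alpha_i$ and some $\alpha_j^*$ are $O(\eta B)$, which makes one difference $O(\eta B^2)$. Since $\max(\eta,\theta)\asymp1$ and $|n_1n_2n_3|=|P|^2$, we obtain $h_1h_2h_3\ll(\eta\theta_\circ B^4)^3$. Thus
\[
1\le|a_1a_2a_3|\ll\left(\frac{\eta\theta_\circ B^4}{pq_\circ}\right)^3\asymp\left(\frac{MB}{U_\circ}\right)^3\asymp A^3 .
\]

\textbf{Listing the pairs $(a,d)$.}
Fix dyadic sizes $A_j$ for the $|a_j|$, and likewise for the $|d_j|$. There are $O(D)$ choices of $d$. For each, \eqref{ternary} defines a lattice of rank $2$ in $\cO$. The cross product of a basis is a nonzero Gaussian multiple of $(d_1^3,d_2^3,d_3^3)$. So the relative area is
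\[
\ll\frac{A_1A_2A_3}{\max_j A_j|d_j|^3}\ll\frac{A^2}{D}.
\]
Alternatively, there are $O(A^3)$ choices of $a$, and for each, Lemma \ref{curve} finds $d$ at cost $D^{1/3}$. So the pairs $(a,d)$ have cost
\begin{equation}\label{pairs}
\min\left(D+A^2,\ A^3D^{1/3}\right).
\end{equation}

\textbf{Recovering $P_0$ and $q_*$.}
Fix $(a,d)$, and hence $\kappa$. Let $\pi\nmid2$ be a Gaussian prime dividing $P_0$, say with $\pi\mid\alpha_1$. If $\pi\nmid n_2n_3$, then $\pi$ divides $h_1$ but not $h_2$. If $\pi\mid n_j$ with $j\neq1$, then
\[
v_\pi(h_1)=v_\pi(P)>v_\pi(\overline P)=v_\pi(h_j).
\]
In both cases $\pi\mid\kappa_1$. So $P_0$ is determined by (D).

Modulo a prime of $K$ dividing $q_*$, formula \eqref{nj} shows that $h$ is a unit multiple of $(1,\omega^{\pm1},\omega^{\mp1})$. The prime thus divides $\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2\ne0$. So $q_*$ is determined as well.

\textbf{Recovering the shape.}
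Since $\sum h_j/n_j=0$, the shape is a zero of the integral quartic
\[
G=\kappa_1n_2n_3+\kappa_2n_3n_1+\kappa_3n_1n_2 .
\]
Take $\ell\lesssim L_D$ as in Lemma \ref{planes}. Modulo $\ell$, the form $G$ is nonzero, and its factors are bihomogeneous in $x$ and $y$. The irreducible equation of $Y$ is not bihomogeneous. So $G$ cuts out a curve on $Y$ modulo $\ell$, whose $O(\ell)$ points are found by slicing with a pencil of planes. Lemma \ref{planes} now puts our shapes on $\lesssim L_D$ curves $\Gamma$ as in Lemma \ref{section}.

We claim that $G$ does not vanish on any such $\Gamma$. The map $([x],[y])\mapsto[n_1:n_2:n_3]$ is a finite morphism $\Pj^1\times\Pj^1\to\Pj^2$. Since $\Gamma$ is not a line, the induced map on its normalization is nonconstant. If $G$ vanished on $\Gamma$, the image would be the whole smooth conic $\sum\kappa_jn_{j+1}n_{j+2}=0$, which contains $[1:1:1]$. By \eqref{nj}, a point of $\Gamma$ above $[1:1:1]$ lies on $Z$. This contradicts Lemma \ref{section}. So each $\Gamma$ contributes at most $12$ points.

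It remains to multiply \eqref{pairs} by $L_D$. We have $L_D\le L_1$ and $L_D\ll(W/D)^{1/2}$, so the product is
\[
\ll A^2L_1+\min\left(W,A^3W^{1/2}\right).
\]
The minimum is at most $W^{5/7}(A^3W^{1/2})^{2/7}=(AW)^{6/7}\ll N^{6/7}$.
\end{proof}

\subsection{Choosing the Search}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N_0=BMR\ll N$, which we may assume is large. Let $U\le U'$ be the two values of $U_*$. Up to constant factors, write $B,M,R,U,U'$ as powers of $N_0^{1/7}$ with nonnegative exponents $b,m,r,u,u'$, where
\[
b+m+r=7,\qquad u+u'=2b-r,\qquad u\le b-\tfrac r2\le u' .
\]
We need a search whose exponents are all at most $6$.

If $r\ge4$, Proposition \ref{s1} has exponent $14-2r\le6$. If $2r+u\le6$, use Proposition \ref{s2} with $U_*=U$. Its second term is $N_0/B^2\ll N_0^{2/3}$, since $N_0\ll B^6$. We may therefore assume that
\[
r<4,\qquad 2r+u>6 .
\]
For $U_*=U$, the term $A^2L_1$ of Proposition \ref{s4} has the two exponents
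\[
e_1=14-4b+2u,\qquad e_2=\tfrac{21}2-\tfrac52b+\tfrac12r+\tfrac34u .
\]
If $r\le2$, then $b\ge u+r/2$ and $u>6-2r$ give $e_1<2+2r\le6$ and $e_2<\frac{11}4r<6$.

Finally, suppose $2<r<4$. For $U_*=U'$, the first, second and fourth exponents of Proposition \ref{s3} satisfy
\begin{align*}
2m+u'&=14-3r-u<8-r<6,\\
m+2b-\tfrac32u'&\le7-r+(b-u')\le7-\tfrac r2<6,\\
\tfrac23(7+b-u')&\le\tfrac23\left(7+\tfrac r2\right)<6 .
\end{align*}
The third exponent is $\frac{28}3+\frac23b-\frac53r-u$. If it is at most $6$, we are done. Otherwise $2b>5r+3u-10$, and Proposition \ref{s4} applies, because
\[
e_1<34-10r-4u<10-2r<6,\qquad e_2<23-\tfrac{23}4r-3u<\tfrac{23}4 .
\]

Every box thus has cost $N^{6/7}$. With Theorem \ref{param}, this gives the algorithm and the upper bound. For the lower bound, there are $\gg B^4$ coprime triples $\alpha$ with sum zero and $\max|\alpha_j|\le B$. All but $O(B^3)$ are shapes, and their triads have height at most $3B^6$.
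\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Each nontrivial triad is a positive multiple of a unique primitive one, so $T(N)=\sum\lfloor N/H\rfloor$, summed over the primitive nontrivial triads. Theorem \ref{main} and partial summation give $\sum_{H>N}1/H\ll N^{-1/7+\eps}$, and the formula follows. Given the primitive list, writing down the multiples takes $O(T(N))$ additions. This is optimal because $c>0$.
\end{proof}

\section{Other Tori and Finite Deformation Radius}\label{secrange}

We now prove Theorem \ref{range}. Here $P$ and $Q$ denote the same forms as before, evaluated at any triple with sum zero.

\begin{proof}[Proof of part (1)]
Clearing denominators in \eqref{res} gives
\[
Af^4-2P(k)Q(l)f^2-P(k)Q(k)=0,\qquad A=\sum k_jl_{j+1}^2l_{j+2}^2 .
\]
For a nontrivial triad $P(k)Q(k)\ne0$. So the irrational number $f^2$ is quadratic, say with trace $\tau$ and norm $\nu$, and
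\[
A\neq0,\qquad 2P(k)Q(l)=\tau A,\qquad P(k)Q(k)=-\nu A .
\]
In particular $\tau\ne0$, and $Q(k)=\gamma^2Q(l)$ with $\gamma^2=-2\nu/\tau$.

Write $k_j=k_+\omega^j+k_-\omega^{-j}$, and likewise for $l$. Then $Q(k)=3k_+k_-$, $P(k)=k_+^3+k_-^3$, and
\[
A=3k_-(l_+^4-2l_+l_-^3)+3k_+(l_-^4-2l_-l_+^3).
\]
Thus $[k_+:k_-:l_+:l_-]=[\gamma uv:\gamma:u:v]$ for some nonzero $u,v\in\Q(\omega,\gamma)$. With $h=-4\nu/\tau^2$, the equation $2P(k)Q(l)=\tau A$ becomes
\[
u^3(1-2v^2-hv^4)=v(h+2v^2-v^4).
\]
Since $1+h=(\tau^2-4\nu)/\tau^2$ is not a rational square, $h\notin\{-1,0,3\}$. The two quartics in $v$ therefore have eight distinct nonzero roots in all. The curve is a cyclic triple cover of $\Pj^1$, branched at these roots and at $0$ and $\infty$, so it has genus $8$. By Faltings's theorem \cite{Fa}, it has finitely many points over $\Q(\omega,\gamma)$. Each gives at most two primitive triads.
\end{proof}

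\begin{proof}[Proof of part (2)]
Put $n_j=k_j^2+f^2l_j^2$. Clearing denominators in \eqref{res} gives $G_5=FG_3$, where $G_5=\sum k_jn_{j+1}n_{j+2}$ and $G_3=\sum k_jn_j$. Form $x_\pm$ from $k+ifl$ and $y_\pm$ from $k-ifl$. Up to nonzero constants,
\begin{align*}
G_5&=x_+x_-(y_+^3+y_-^3)+y_+y_-(x_+^3+x_-^3),\\
G_3&=x_+y_+(x_++y_+)+x_-y_-(x_-+y_-).
\end{align*}
The cubic surface $\Sigma=\{G_3=0\}$ is smooth. The quintic is a copy of $X$, which is singular only along the two lines $x_+=x_-=0$ and $y_+=y_-=0$ \cite[Proposition 2.2]{K}.

On a line through the origin, our equation reads $\lambda^2=FG_3/G_5$. So the threefold is irreducible and birational to the double cover $\mathcal X\to\Pj^3$ branched along the reduced octic $X+\Sigma$. This cover is normal and has trivial canonical bundle.

Blow up the line $x_+=x_-=0$, with exceptional divisor $E\cong\Pj^1\times\Pj^1$. Then $K_{\Pj^3}+X$ pulls back to the sum of the canonical class, $E$, and the strict transform of $X$. The strict transform meets $E$ in the normal crossing divisor $x_+x_-(y_+^3+y_-^3)=0$. The other line is symmetric. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(\Pj^3,X)$ is log canonical.

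Since $\Sigma$ is smooth, all exceptional divisors have positive log discrepancy for $(\Pj^3,\Sigma)$. Averaging shows that $(\Pj^3,\frac12(X+\Sigma))$ is Kawamata log terminal, and hence so is $\mathcal X$ \cite[Proposition 5.20]{KM}. The discrepancies of $\mathcal X$ are integers greater than $-1$, so they are nonnegative. A generator of its canonical bundle therefore pulls back to a holomorphic $3$-form on a resolution. A unirational threefold has no nonzero such form.
\end{proof}

\end{document}
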